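\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hess}{D^2_{\C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dd}{i\partial\bar\partial}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{A Liouville theorem for periodic complex Monge--Amp\`ere\\ measures under a quadratic lower bound}
\author{Claude}
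\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider entire plurisubharmonic solutions of
\[
 (\dd u)^n=2^nn!\,\mu\quad\text{in }\C^n,
\]
where the measure $\mu$ is invariant under a lattice of full real rank. We show that a solution satisfying $u\ge m|z|^2-C_0$ with $m>0$ differs from a real quadratic polynomial by a bounded periodic function. This removes three hypotheses from a theorem of Hu and Tu: the H\"older subsolution condition on $\mu$, the continuity of $u$, and the quadratic upper bound. The remaining hypothesis is necessary up to a pluriharmonic term, and no smaller growth exponent suffices in all dimensions.
\end{abstract}

\section{Introduction and main results}

\subsection{The classification problem and earlier work}

By the theorem of J\"orgens, Calabi, and Pogorelov, quadratic polynomials are the only entire convex solutions of $\det D^2u=1$. Its complex counterpart needs an extra assumption, because pluriharmonic functions can be added freely. Rigidity for $\det(u_{j\bar k})=1$ was obtained by Riebesehl and Schulz~\cite{RS} for bounded complex Hessian, by Wang~\cite{Wang} for prescribed quadratic asymptotics, by Li and Sheng~\cite{LiSheng} for complete metrics with quadratically growing potential, and by Chen, Hu, and Sheng~\cite{CHS} for convex solutions. Chu and Liu~\cite{ChuLiu} and Hu and Sheng~\cite{HS} showed that two-sided quadratic growth is enough. The November 2026 version of~\cite{HS} requires only the lower bound.

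For periodic data one expects a polynomial corrected by periodic terms, as in the linear theory of Avellaneda and Lin~\cite{AL89}. Caffarelli and Li~\cite{CL} confirmed this for the real Monge--Amp\`ere equation with a positive H\"older density. Li and Lu~\cite{LiLu} allowed densities with bounded logarithm, and Jin, Li, Tran, and Tu~\cite{JLT} allowed every nonzero periodic measure.

Hu and Tu~\cite{HT} proved the complex analogue for continuous solutions with two-sided quadratic growth, under the assumption
\begin{equation*}\tag{H}\label{H}
 \text{locally, }\mu\le(\dd v)^n\text{ for some H\"older continuous plurisubharmonic }v.
\end{equation*}
They removed~\eqref{H} when $n=1$. For $n\ge2$ this condition supplies their periodic correctors, through~\cite{DDGHKZ}, as well as their uniform homogenization estimate and the compactness behind their Harnack-type inequality.

\subsection{Main results}

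For a locally bounded plurisubharmonic (psh) function $v$, put
\[
 \omega_v=\dd v,\qquad \MA(v)=\frac{\omega_v^n}{2^nn!},
\]
with the product taken in the sense of Bedford and Taylor. If $v$ is smooth and $\Hess v=(v_{j\bar k})$, then $\MA(v)=\det(\Hess v)\,dV$. Fix a lattice $\Gamma\subset\C^n$ of rank $2n$ and a half-open fundamental cell $\mathcal F$ centered at the origin. The mean density of a $\Gamma$-periodic measure $\mu$ is $\bar\mu=\mu(\mathcal F)/|\mathcal F|$.

\begin{theorem}\label{thm:main}
Let $u\in\PSH(\C^n)$ satisfy
\begin{equation}\label{eq:lower}
 u(z)\ge m|z|^2-C_0\quad\text{in }\C^n
\end{equation}
for some $m>0$ and $C_0\ge0$. If $\mu=\MA(u)$ is $\Gamma$-periodic, then
\begin{equation}\label{eq:decomp}
 u=Q+\ell+\phi,\qquad\int_{\mathcal F}\phi\,dV=0,
\end{equation}
with $Q$ a real quadratic form, $\ell$ affine, and $\phi$ bounded and $\Gamma$-periodic. The three terms are unique, $Q\ge m|z|^2$, and $\det\Hess Q=\bar\mu>0$.
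\end{theorem}

By~\eqref{eq:lower}, $u$ is locally bounded, so $\MA(u)$ is defined. No other regularity is imposed on $u$ or $\mu$. When~\eqref{H} holds, $\phi$ is H\"older continuous by~\cite{DDGHKZ} and the uniqueness of bounded potentials on the torus~\cite{Blocki}, and we recover~\cite[Theorem~1.1]{HT}. Section~\ref{sec:prelim} gives solutions covered by Theorem~\ref{thm:main} for which~\eqref{H} or continuity fails.

The lower bound in fact characterizes the conclusion.

\begin{corollary}\label{cor:iff}
Let $u$ be locally bounded and psh on $\C^n$, with $\MA(u)$ nonzero and $\Gamma$-periodic.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $u$ is a quadratic polynomial plus a $\Gamma$-periodic function if and only if $u$ lies above a strictly psh quadratic polynomial.
\item $\omega_u$ is $\Gamma$-periodic if and only if $u-H$ satisfies a bound~\eqref{eq:lower} for some entire pluriharmonic $H$.
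\end{enumerate}
\end{corollary}

\begin{proof}
A strictly psh quadratic polynomial is a positive definite Hermitian form plus a pluriharmonic quadratic polynomial. Hence Theorem~\ref{thm:main} gives sufficiency in both parts.

Suppose $u=P+\phi$ with $P$ quadratic and $\phi$ periodic. Then $\phi$ is bounded and $r^{-2}u(r\,\cdot)$ converges locally uniformly to the leading part of $P$. Thus $\Hess P\ge0$ and $\det\Hess P=\bar\mu>0$, which completes~(a). If $\omega_u$ is periodic, the $\partial\bar\partial$-lemma on $\C^n/\Gamma$ gives $\omega_u=\dd(P+\phi)$ with $P$ a Hermitian form and $\phi$ a periodic distribution. Then $H=u-P-\phi$ is pluriharmonic, so $\phi$ is a bounded function. The preceding argument shows that $P$ is positive definite.
\end{proof}

Two natural ways of weakening~\eqref{eq:lower} already fail for Lebesgue measure.

\begin{proposition}\label{prop:examples}
For each $n\ge2$ there are entire psh solutions $u_1,u_2$ of $\MA(u)=dV$, neither of which is a quadratic polynomial plus a periodic function, such that
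\[
 0\le u_1\le C|z|^2,\qquad u_2\in C^\infty(\C^n),\qquad u_2\ge c|z|^{2-\frac6{n+2}}-C\quad(c>0).
\]
\end{proposition}

So $2$ is the least exponent for which Theorem~\ref{thm:main} holds in every dimension. We do not decide whether, in a fixed dimension, some exponent slightly below $2$ is sufficient.

\subsection{Outline of the proof}

As in~\cite{HT}, we study the rescalings
\[
 u_r(z)=r^{-2}u(rz),\qquad\mu_r(E)=r^{-2n}\mu(rE),\qquad\MA(u_r)=\mu_r.
\]
We use neither periodic correctors nor uniform convergence of $u_r$. Their substitute is the inequality
\[
 \mu_r(E)\le C\Capa(E)^2+Cr^{-2}\Capa(E),
\]
proved in Section~\ref{sec:basic} from the local boundedness of $u$ alone. Because of the last term, Ko{\l}odziej's iteration~\cite{Kol98} no longer yields a uniform estimate. It does yield an estimate outside a set of capacity at most $2\exp(-cr^{2/n})$. A barrier can absorb any polynomial error on so small a set.

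Section~\ref{sec:upper} derives the quadratic upper bound from~\eqref{eq:lower}. Section~\ref{sec:homog} shows that blow-down sequences approach quadratic forms outside sets of very small capacity. This step uses the constant-density results of Hu and Sheng, stated as Theorem~\ref{thm:HS}. They are the only input to the proof of Theorem~\ref{thm:main} that is taken from a preprint.

In Section~\ref{sec:rigidity} we show that two solutions whose difference grows at most linearly in mean differ by an affine function. The argument follows the compactness method of Avellaneda and Lin~\cite{AL87}, with the half-relaxed limits of Barles and Perthame~\cite{BP} taken modulo the exceptional sets. Applying this to $u$ and its lattice translates proves the theorem.

\section{Preliminaries, examples, and dimension one}\label{sec:prelim}

Let $u$ be as in Theorem~\ref{thm:main}. If $\mu$ vanished, comparison on $B_R$ would give $u(0)\ge mR^2-C_0$ for all $R$. Hence $\bar\mu>0$. After multiplying $u$ by a constant we assume $\bar\mu=1$. Counting cells then gives
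\begin{equation}\label{eq:cells}
 \mu_r\rightharpoonup dV\quad(r\to\infty),\qquad\mu_r(B_t)\le Ct^{2n}\quad(r,t\ge1).
\end{equation}
Constants may depend on $n$, $\Gamma$, and $u$, but never on $r$.

The solution itself produces a periodic subsolution.

\begin{lemma}\label{lem:sub}
There are $\Lambda\ge1$ and a bounded $\Gamma$-periodic function $\varphi$ such that $\psi=\Lambda|z|^2+\varphi$ is psh and $\MA(\psi)\ge\mu+dV$.
\end{lemma}

\begin{proof}
Take $\rho$ with $\overline{\mathcal F}\subset B_\rho$. Let $p=a(|z|^2-\rho^2)+\inf_{B_\rho}u$, with $a>0$ so large that $p>u$ on $B_{3\rho}\setminus B_{2\rho}$. The function $\tilde u$ equal to $\max\{u,p\}$ in $B_{3\rho}$ and to $p$ elsewhere is psh. It equals $u$ on $B_\rho$, and $\tilde u-p$ is bounded and supported in $\overline B_{2\rho}$. Let $N$ bound the overlap of the balls $\gamma+\overline B_{2\rho}$, $\gamma\in\Gamma$, and put
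\[
 \varphi=\sum_{\gamma\in\Gamma}(\tilde u-p)(\cdot-\gamma),\qquad\Lambda=Na+1.
\]
Near any point, $\psi-|z|^2$ is a sum of translates of $\tilde u$, a nonnegative multiple of $|z|^2$, and an affine function. One of these translates agrees there with a lattice translate of $u$. Superadditivity of $\MA$ finishes the proof.
\end{proof}

With $\psi_r=r^{-2}\psi(r\,\cdot)$, we therefore have
\begin{equation}\label{eq:psi}
 \MA(\psi_r)\ge\mu_r+dV,\qquad\bigl|\psi_r-\Lambda|z|^2\bigr|\le\eps_r:=(1+\sup|\varphi|)\,r^{-2}.
\end{equation}

To see that Theorem~\ref{thm:main} covers new measures, consider on $\{|\zeta|<1/2\}\subset\C$ the bounded subharmonic functions
\[
 -\frac1{\log|\zeta|}\qquad\text{and}\qquad\exp\Bigl(\sum_{k\ge10}2^{-k}\log|\zeta-1/k|\Bigr).
\]
Multiply either by a smooth cutoff equal to one for $|\zeta|\le1/4$, extend it $\mathbb Z[i]$-periodically, and add a large multiple of $|\zeta|^2$. The result $p$ is subharmonic, and $p(z_1)+|z_2|^2+\dots+|z_n|^2$ satisfies our hypotheses. In the first case it is continuous but not H\"older continuous, so~\eqref{H} fails by~\cite[Theorem~1.1]{HT}. In the second case it is discontinuous.

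The function $u_1$ below belongs to the toric family of Wang and Wang~\cite{WW}. The function $u_2$ is a variant of Warren's solution~\cite{Warren}, made proper by a pluriharmonic term.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Set
\[
 u_1=2|z_1z_2|^{1/2}(|z_1|+|z_2|)+|z_3|^2+\dots+|z_n|^2.
\]
This function is continuous and psh. Off the pluripolar set $\{z_1z_2=0\}$, it is locally the squared norm of $(\sqrt2z_1^{3/4}z_2^{1/4},\sqrt2z_1^{1/4}z_2^{3/4},z_3,\dots,z_n)$, whose Jacobian has modulus one. Hence $\MA(u_1)=dV$. Since $u_1$ is homogeneous of degree two and is not a polynomial, it has no decomposition~\eqref{eq:decomp}.

Next write $z=(z',w)\in\C^{n-1}\times\C$, and define
\[
 F(w)=\int_0^we^{-s^3}ds,\qquad h(w)=w^2F(w/2),\qquad
 u_2=\bigl|e^{w^3/(n-1)}z'\bigr|^2+|F|^2+\re h.
\]
The map $(e^{w^3/(n-1)}z',F(w))$ has Jacobian one, so $\MA(u_2)=dV$. The complex Hessian of $u_2$ is unbounded, which rules out~\eqref{eq:decomp}.

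Let $X=|e^{-w^3}|$. The functions $X$, $|F|$, and $h$ are invariant under $w\mapsto e^{2\pi i/3}w$, so we may take $|\arg w|\le\pi/3$. In this sector, the asymptotics of the incomplete gamma function give, as $|w|\to\infty$,
\[
 F(w)=F_\infty-(1+o(1))\frac{e^{-w^3}}{3w^2},\qquad h(w)=F_\infty w^2+O(X^{1/8}),
\]
where $F_\infty=\int_0^\infty e^{-s^3}ds>0$. Let $|w|$ be large. If $X\le|w|^8$, then $|\arg w|\le\pi/5$ and $\re h\ge c|w|^2$. If $X>|w|^8$, then $|F|\ge cX^{3/4}$, whereas $|h|+|w|^2\le CX^{1/4}$. Consequently, for a suitable $C$,
\[
 T:=u_2+C\ge X^{-2/(n-1)}|z'|^2+c(1+|w|^2+|F|^2)\quad\text{in }\C^n.
\]
Also $X\le C(1+|w|^2)(1+|F|)\le CT^{3/2}$. Thus $|z|^2\le CT^{1+3/(n-1)}$, which is the stated bound.
\end{proof}

When $n=1$, the argument of~\cite[Section~2]{HT} needs little change. Solve $\Delta\phi=4(\mu-dV)$ on $\C/\Gamma$ with zero mean. Then $H=u-|z|^2-\phi$ is harmonic, so $\phi$ is locally bounded and hence bounded. It follows that $H\ge-C(1+|z|^2)$, and $H$ is a polynomial of degree at most two. This gives~\eqref{eq:decomp}. The properties of $Q$ follow by scaling, and uniqueness holds because periodic polynomials are constant. From now on $n\ge2$.

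\section{Estimates from pluripotential theory}\label{sec:basic}

For a ball $B$ and a Borel set $E\subset B$, let
\[
 \Capa_B(E)=\sup\{\MA(h)(E):h\in\PSH(B),\ -1\le h\le0\}.
\]
Besides the Chern--Levine--Nirenberg inequalities and the Bedford--Taylor convergence theorem, we use the following facts. All psh functions in them are locally bounded. For (P1)--(P3), see~\cite{BT76,BT82,GZ}.

\begin{enumerate}[label=(P\arabic*)]
\item If $a,b\in\PSH(\Omega)$ and $\{a<b\}\Subset\Omega$, then
\[
 \int_{\{a<b\}}\omega_b^k\wedge\omega_a^{n-k}\le\int_{\{a<b\}}\omega_a^n\qquad(0\le k\le n).
\]
If also $\MA(a)\le\MA(b)$ on $\{a<b\}$, then this set is empty. If $\Omega=B$ is a ball, replacing $b$ by $b+th$ with $-1\le h\le0$ gives
\begin{equation}\label{eq:capcomp}
 t^n\Capa_B\{a<b-t\}\le\MA(a)\{a<b\}\qquad(t>0).
\end{equation}
\item If $a\le b$ are psh, then $\MA(a)\le\MA(b)$ on $\{a=b\}$.
\item One has $|E|\le C_B\Capa_B(E)^2$. The capacities relative to two balls are comparable on subsets of a fixed compact subset of both. If $E\Subset B$ and $\kappa>\Capa_B(E)$, there is $h\in\PSH(B)$ with $-1\le h\le0$, $h=-1$ on $E$, $h\to0$ at $\partial B$, and $\MA(h)(B)\le\kappa$. (Take the relative extremal function of a suitable open neighborhood of $E$.) By~\eqref{eq:capcomp},
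\begin{equation}\label{eq:extremal}
 \Capa_B\{h<-t\}\le(2/t)^n\kappa\qquad(t>0).
\end{equation}
\item (Dinew~\cite{Dinew}.) If $\MA(a)\ge\nu$ and $\MA(b)\ge\nu$ for a positive measure $\nu$, then $\MA(a+tb)\ge(1+t)^n\nu$ for $t>0$.
\item (Ko{\l}odziej~\cite{Kol95}.) Suppose $0\le\nu\le\MA(a)$ on a ball, where $a$ is bounded, psh, and has continuous boundary values. Then $\nu=\MA(q)$ for a bounded psh $q$ with the same boundary values.
\item (Cegrell--Persson~\cite{CP}.) For $0\le f\in L^2(B)$ and continuous boundary data, $\MA(q)=f\,dV$ has a solution in $\PSH(B)\cap C(\overline B)$. Two such solutions with equal boundary data satisfy $\|q_1-q_2\|_\infty\le C_B\|f_1-f_2\|_{L^2}^{1/n}$.
\end{enumerate}

The next lemma takes the place of~\eqref{H}.

\begin{lemma}\label{lem:cap}
Let $r\ge1$. If $h$ is locally bounded and psh on $\Omega$, and $W=\{h<-1/4\}\Subset\Omega$, then
\begin{equation}\label{eq:level}
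 \mu_r\{h\le-1\}\le C|W|+Cr^{-2}\MA(|z|^2+h)(W).
\end{equation}
Consequently, for every ball $B$ and Borel set $E\Subset B$,
\begin{equation}\label{eq:cap}
 \mu_r(E)+|E|\le C_B\bigl(\Capa_B(E)+r^{-2}\bigr)\Capa_B(E).
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\Lambda|z|^2+4\eps_rh+2\eps_r$. By~\eqref{eq:psi},
\[
 \{h\le-1\}\subset\{a<\psi_r\}\subset W.
\]
Hence (P1) gives $\mu_r\{h\le-1\}\le\MA(a)(W)$. In the expansion of $\MA(a)$, each term other than $\Lambda^ndV$ contains a factor $\eps_r$. This proves~\eqref{eq:level}.

Given $\kappa>\Capa_B(E)$, take $h$ from (P3). Then $\Capa_B(W)\le8^n\kappa$ by~\eqref{eq:extremal}. Therefore $|W|\le C\kappa^2$ and $\MA(|z|^2+h)(W)\le C\kappa$. Now let $\kappa\downarrow\Capa_B(E)$ in~\eqref{eq:level}.
\end{proof}

\begin{lemma}\label{lem:decay}
Given a ball $B$ and $K,\delta>0$, there is $c>0$ with the following property. Let $r\ge1$, and let $a,b$ be locally bounded psh functions on $B$ with
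\[
 \{a<b\}\Subset B,\qquad\Capa_B\{a<b\}\le c,\qquad\MA(a)\le K(\mu_r+dV)\text{ on }\{a<b\}.
\]
Then $\Capa_B\{a<b-\delta\}\le2\exp(-cr^{2/n})$. If moreover $\MA(a)\le K\,dV$ on $\{a<b\}$, then $a\ge b-\delta$ on $B$.
\end{lemma}

\begin{proof}
Put $k(s)=\Capa_B\{a<b-s\}$. From~\eqref{eq:capcomp} and~\eqref{eq:cap},
\[
 t^nk(s+t)\le C_1\bigl(k(s)+r^{-2}\bigr)k(s)\qquad(s\ge0,\ t>0).
\]
Let $s_0=0$ and $s_{i+1}=s_i+[2C_1(2^{-i}c+r^{-2})]^{1/n}$. Then
\[
 k(s_i)\le2^{-i}c,\qquad s_i\le C_2(c^{1/n}+ir^{-2/n}).
\]
Choose $c\le1$ with $C_2c^{1/n}\le\delta/2$ and $c\le\delta\log2/(2C_2)$. The first assertion follows on taking $i=\lfloor\delta r^{2/n}/(2C_2)\rfloor$.

Under the additional assumption, the terms containing $r$ can be dropped. Then $s_i\le\delta$ for all $i$, so $k(\delta)=0$. Thus $a\ge b-\delta$ almost everywhere, and hence everywhere because both functions are psh.
\end{proof}

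We also need a form of a result of Sibony and Wong~\cite{SW}; see also Alexander~\cite{Alexander}.

\begin{lemma}\label{lem:hull}
There is $c_n>0$ such that the following holds. If $K\subset B_\rho$ is compact, invariant under $z\mapsto e^{i\theta}z$, and $|K|\ge|B_\rho|/2$, then $\sup_{B_{c_n\rho}}v\le\sup_Kv$ for all $v\in\PSH(\C^n)$.
\end{lemma}

\begin{proof}
Take $\rho=1$. Let $p$ be a homogeneous holomorphic polynomial of degree $k\ge1$ with $\sup_{B_1}|p|=1$. The psh function $k^{-1}\log|p|$ has supremum zero on $B_1$ and is at most $\log3$ on $B_3$. By the submean inequality it is bounded in $L^1(B_1)$ by a dimensional constant. Hence $\sup_K|p|\ge C_n^{-k}$.

By circular invariance, the homogeneous parts $p_k$ of any polynomial $P$ satisfy $\sup_K|p_k|\le\sup_K|P|$. Thus $|P|\le2\sup_K|P|$ on $B_{c_n}$, where $c_n=1/(2C_n)$. Applying this to powers of $P$ removes the factor $2$. So $B_{c_n}$ lies in the polynomial hull of $K$, which equals its psh hull~\cite[Theorem~4.3.4]{Hormander}.
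\end{proof}

\section{The quadratic upper bound}\label{sec:upper}

For bounded densities, Hu and Sheng~\cite{HS} showed that a quadratic lower bound implies a quadratic upper bound. Here we prove this implication for periodic measures. In this section we add a constant to $u$, so that $u_r\ge m|z|^2$ for all $r$.

\begin{lemma}\label{lem:volume}
There is $c>0$ such that $|\{u_r<3\}|\ge c$ for all large $r$.
\end{lemma}

\begin{proof}
Fix a ball $B\Supset\{m|z|^2<6\}$. For large $r$ we have $B_{1/r}\subset\{u_r<1/2\}$, so $\Capa_B\{u_r<1/2\}\ge cr^{-n}$ by (P3). Lemma~\ref{lem:decay}, with $a=u_r$, $b=1$, and $\delta=1/2$, therefore forces $\Capa_B\{u_r<1\}\ge c$ for large $r$. By~\eqref{eq:capcomp}, $\mu_r\{u_r<2\}\ge c$. Taking $h=u_r-3$ in~\eqref{eq:level}, we obtain
\begin{equation}\label{eq:volume}
 c\le C|\{u_r<3\}|+Cr^{-2}\MA(|z|^2+u_r)\{u_r<3\}.
\end{equation}
Now $\{u_r<3\}\subset\{u_r<3+m|z|^2/2\}\Subset B$. By (P1), every mixed mass of $u_r$ and $|z|^2$ on the middle set is at most $C\mu_r(B)\le C$. So the last term in~\eqref{eq:volume} tends to zero.
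\end{proof}

\begin{proposition}\label{prop:upper}
There is $M$ such that $u\le M(1+|z|^2)$ on $\C^n$.
\end{proposition}

\begin{proof}
For large $r$ put $v=1+u_r/m$ and $a_0=1+3/m$. Then $v\ge1+|z|^2$. The set $\{v<a_0\}$ lies in a fixed ball $B_\rho$ and has volume at least $c$. We will bound $v$ on a fixed ball about the origin, independently of $r$.

For an integer $N\ge1$ to be chosen, set
\[
 s_k=2^k(1+\log a_0),\qquad T=e^{2s_N},\qquad\lambda=\log(1+|z|^2).
\]
The constants $C$ below are independent of $N$. In the spirit of Guedj and Lu~\cite{GL}, we use the envelope
\[
 G=\sup\{p\in\PSH(\C^n):p\le O\},\qquad O=\max\{\log v,\,v-T\}.
\]
Since $O$ is upper semicontinuous, $G$ is psh, and
\begin{equation}\label{eq:G}
 \max\{\lambda,\,v-T\}\le G\le O.
\end{equation}

\emph{Step 1: the mass of $G$.} We first check that $\MA(G)$ is carried by $\{G=O\}$. Let smooth psh functions $v_k$ decrease to $v$, and form $O_k,G_k$ from $v_k$. Then $G_k\downarrow G$. As $O_k$ is continuous, balayage on small balls gives $(O_k-G_k)\MA(G_k)=0$. Moreover,
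\[
 O_k=\max\{v_k,\,2v_k-\log v_k-T\}-(v_k-\log v_k)
\]
is a difference of two decreasing sequences of psh functions. The convergence theorem therefore gives $(O-G)\MA(G)=0$.

Let $1\le s\le\log T$. On the open set $\{v<T\}$ we have $O=\log v$, so $e^G\le v$. By (P2), on the part of this set where $G=O$,
\[
 v^n\MA(G)=e^{nG}\MA(G)\le\MA(e^G)\le\MA(v)=m^{-n}\mu_r.
\]
Since $\{G=O<s\}\subset\{v<e^s\}$, summing~\eqref{eq:cells} over dyadic annuli gives
\begin{equation}\label{eq:Gmass}
 \MA(G)\{G<s\}\le C\int_{\{\lambda<s\}}\frac{d\mu_r}{(1+|z|^2)^n}\le Cs.
\end{equation}

\emph{Step 2: a function of small energy.} Let $1\le s\le s_N$. By~\eqref{eq:G},
\[
 \{G<s\}\subset\{G<s+\lambda/2\}\subset\{G<2s\}\Subset\C^n.
\]
Applying (P1) on the middle set and using~\eqref{eq:Gmass}, we get $\int_{\{G<s\}}\omega_G\wedge\omega_\lambda^{n-1}\le Cs$. The function $(s-G)_+$ has compact support, and $\omega_\lambda$ is uniformly positive on $B_\rho$. Integration by parts thus yields
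\begin{equation}\label{eq:Genergy}
 \int_{B_\rho\cap\{G<s\}}|\nabla G|^2dV\le C\int_{\C^n}(s-G)_+\,\omega_G\wedge\omega_\lambda^{n-1}\le Cs^2.
\end{equation}
The first inequality holds for decreasing regularizations of $G$, and passes to the limit by lower semicontinuity and the convergence theorem.

Define
\[
 f=\frac1N\sum_{k=0}^{N-1}\min\Bigl\{1,\frac{(G-s_k)_+}{s_k}\Bigr\}.
\]
The gradients of the summands are carried by the disjoint sets $\{s_k<G<s_{k+1}\}$. Hence $\int_{B_\rho}|\nabla f|^2\le C/N$ by~\eqref{eq:Genergy}. Since $f=0$ on $\{v<a_0\}$, Poincar\'e's inequality gives
\[
 \|f\|_{W^{1,2}(B_\rho)}^2\le C/N.
\]

\emph{Step 3: filling circles.} Apply the one-dimensional Sobolev inequality on the circles $\theta\mapsto e^{i\theta}z$ and integrate in $z$. This gives
\[
 \int_{B_\rho}\operatorname*{ess\,sup}_\theta f(e^{i\theta}z)^2\,dV(z)\le C/N.
\]
Fix $N$ large, independently of $r$. Then there is a compact $Z\subset B_\rho$ with $|Z|\ge|B_\rho|/2$ such that, for each $z\in Z$, $f(e^{i\theta}z)<1$ for almost every $\theta$.

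Where $f<1$ we have $G<s_N$, and so $v<T+s_N$ by~\eqref{eq:G}. The Poisson inequality for $\zeta\mapsto v(\zeta z)$ now gives $v\le T+s_N$ on
\[
 K=\{\zeta z:|\zeta|\le1/2,\ z\in Z\}\subset B_{\rho/2}.
\]
Lemma~\ref{lem:hull} extends this bound to $B_{c_n\rho/2}$. In other words, $u\le m(T+s_N)r^2$ on $B_{c_n\rho r/2}$ for all large $r$.
\end{proof}

\section{Homogenization and blow-down limits outside small sets}\label{sec:homog}

Fix a sequence $r_j\to\infty$ and write $\mu_j=\mu_{r_j}$. Weak convergence of measures is tested against compactly supported continuous functions. From now on $\Capa=\Capa_{B_2}$.

\begin{definition}
A sequence of Borel sets $E_j\subset B_1$ is \emph{negligible} if
\[
 \Capa(E_j)\le\exp\bigl(-(1-o(1))r_j^{1/n}\bigr).
\]
Functions $f_j$ converge \emph{rapidly} to $f$ on $S\subset B_1$ if $S\cap\{|f_j-f|>\delta\}$ is negligible for every $\delta>0$.
\end{definition}

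Finite unions of negligible sequences are negligible. The defining bound also survives multiplication by any fixed power of $r_j$.

The following lemma rests on the integration by parts used in~\cite[Lemma~3.2]{HT}.

\begin{lemma}\label{lem:transfer}
Let $v_j$ be uniformly bounded psh functions on a ball $B$. Let $\sigma_j$ be signed measures on $B$ with $|\sigma_j|\le C(\mu_j+dV)$ and $\sigma_j\rightharpoonup0$. Then $\int\chi v_j\,d\sigma_j\to0$ for every nonnegative $\chi\in C_c^\infty(B)$.
\end{lemma}

\begin{proof}
Fix a ball $B'\Subset B$ containing the support of $\chi$. Let $v_j^\eta\ge v_j$ be the radial mollification of $v_j$ at a small scale $\eta$. For fixed $\eta$ the functions $\chi v_j^\eta$ are uniformly Lipschitz, so $\int\chi v_j^\eta\,d\sigma_j\to0$.

Put $f=\chi(v_j^\eta-v_j)\ge0$. Moving the mollifier onto $\chi$ shows that $\int f\,dV\le C\eta^2$. On $B'$, the function $f$ is a difference of psh functions bounded independently of $j$ and $\eta$. Indeed, this holds for each of its two factors, and $2ab=(a+b)^2-(a^2+b^2)$ is such a difference when $a,b\ge0$ are bounded and psh.

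Let $p=\Lambda|z|^2$ and $S=\sum_{k=0}^{n-1}\omega_{\psi_{r_j}}^k\wedge\omega_p^{n-1-k}$. By~\eqref{eq:psi}, integration by parts, and the Chern--Levine--Nirenberg inequalities,
\[
 \int f\,d|\sigma_j|\le C\int f\,\omega_{\psi_{r_j}}^n
 =C\int f\,\omega_p^n+C\int(\psi_{r_j}-p)\,\dd f\wedge S\le C\eta^2+Cr_j^{-2}.
\]
Let $j\to\infty$ and then $\eta\to0$.
\end{proof}

We obtain a stability statement related to that of Cegrell and Ko{\l}odziej~\cite{CK}, here with a varying dominating measure and a rate.

\begin{proposition}\label{prop:homog}
Let $a_j,b_j$ be uniformly bounded psh functions on a ball $B$, with all the sets $\{a_j<b_j\}$ contained in one compact subset of $B$. Let $\alpha_j,\beta_j\le C(\mu_j+dV)$ be positive measures on $B$ such that $\alpha_j-\beta_j\rightharpoonup0$ and
\[
 \MA(a_j)\le\alpha_j,\qquad\MA(b_j)\ge\beta_j\qquad\text{on }\{a_j<b_j\}.
\]
Then for every $\delta>0$ there is $c>0$ such that, for large $j$,
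\[
 \Capa_B\{a_j<b_j-\delta\}\le2\exp(-cr_j^{2/n}).
\]
If $\alpha_j\le C\,dV$, then $a_j\ge b_j-\delta$ on $B$ for large $j$.
\end{proposition}

\begin{proof}
Write $B=B_\rho(x)$ and $\eta=\delta/\rho^2$, and put
\[
 b_j'=b_j+\eta(|z-x|^2-\rho^2),\qquad f_j=\max\{a_j,b_j'\}-a_j.
\]
For $s>0$, (P1) gives $(\beta_j+\eta^ndV)\{f_j>s\}\le\alpha_j\{f_j>s\}$. Integrating in $s$, we find
\[
 \eta^n\int f_j\,dV\le\int f_j\,d(\alpha_j-\beta_j).
\]
The $f_j$ are differences of uniformly bounded psh functions and vanish outside a fixed compact set. So the right side tends to zero by Lemma~\ref{lem:transfer}. The same lemma with $\sigma_j=\mu_j-dV$ then gives $\int f_j\,d\mu_j\to0$.

Since $f_j>\delta$ on $\{a_j<b_j-2\delta\}$, the $\MA(a_j)$-measure of this set tends to zero. By~\eqref{eq:capcomp}, $\Capa_B\{a_j<b_j-3\delta\}\to0$. Lemma~\ref{lem:decay} gives both conclusions with $4\delta$ in place of $\delta$.
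\end{proof}

To identify the limit, we use the case of constant density in~\cite[Theorems~1.1 and~1.5]{HS}.

\begin{theorem}[Hu--Sheng]\label{thm:HS}
Let $n\ge2$, $m>0$, and $H\ge0$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item There are $L\ge2$ and $C$, depending only on $n,m,H$, such that every locally bounded psh $w$ on $B_L$ with $\MA(w)=dV$, $w\ge m|z|^2$, and $w(0)\le H$ satisfies $\|w\|_{C^2(B_1)}\le C$.
\item Every $w\in\PSH(\C^n)$ with $w\ge m|z|^2$ and $\MA(w)=dV$ is a quadratic polynomial.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:blowdown}
Along a subsequence, $u_{r_j}$ converges in $L^1_{\rm loc}(\C^n)$, and rapidly on $B_1$, to a real quadratic form $Q$ with
\begin{equation}\label{eq:Q}
 m|z|^2\le Q\le M|z|^2,\qquad\det\Hess Q=1.
\end{equation}
\end{proposition}

\begin{proof}
Write $u_j=u_{r_j}$. By~\eqref{eq:lower} and Proposition~\ref{prop:upper}, a subsequence converges in $L^1_{\rm loc}$ to a psh function $Q$ with $m|z|^2\le Q\le M|z|^2$. Take $L$ from Theorem~\ref{thm:HS}(a) with $H=M+2$, and let $p=|z|^2-L^2$.

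We use the replacement and gluing of~\cite[Lemma~3.1]{HT}. Let $u_{j,k}\downarrow u_j$ be mollifications at scales at most one. Let $w_{j,k}$ solve $\MA(w_{j,k})=dV$ in $B_L$ with boundary values $u_{j,k}$. Comparison gives $w_{j,k}\ge u_{j,k}+p$, so the extension of $w_{j,k}$ by $u_{j,k}+p$ is psh on $\C^n$. These extensions decrease in $k$ to psh functions $w_j$, uniformly bounded on $B_{2L}$, with $\MA(w_j)=dV$ in $B_L$. Outside $B_L$, $w_j$ equals $\tilde u_j=u_j+\max\{p,0\}$.

Apply Proposition~\ref{prop:homog} on $B_{2L}$ twice, with $(a_j,b_j,\alpha_j,\beta_j)$ equal to $(w_j,\tilde u_j,dV,\mu_j)$ and to $(\tilde u_j,w_j,\mu_j,dV)$. For each $\delta>0$ and large $j$,
\begin{equation}\label{eq:replace}
 u_j\le w_j+\delta\text{ on }B_L,\qquad
 \Capa_{B_{2L}}\bigl(B_L\cap\{u_j<w_j-\delta\}\bigr)\le2\exp(-cr_j^{2/n}).
\end{equation}
In particular $w_j\to Q$ in $L^1(B_L)$. For large $j$ we have $w_j+1\ge m|z|^2$ on $B_L$, and the submean inequality on $B_1$ gives $w_j(0)+1\le M+2$. By Theorem~\ref{thm:HS}(a), $w_j\to Q$ uniformly on $B_1$. Hence $\MA(Q)=dV$ in $B_1$. By~\eqref{eq:replace} and (P3), $u_j\to Q$ rapidly on $B_1$.

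For $\rho\ge1$, the same argument for the sequence $\rho r_j$ gives $\MA(Q)=dV$ in $B_\rho$. By Theorem~\ref{thm:HS}(b), $Q$ is a quadratic polynomial. Its two bounds force it to be homogeneous.
\end{proof}

Finally, subsolutions of the limiting equation can be transferred to the rescaled equations.

\begin{lemma}\label{lem:barrier}
Let $0\le\nu_j\le\mu_j$ converge weakly to $\nu$ on $B_1$, and let $D\Subset B_1$ be a ball. Let $q$ be continuous and psh near $\overline D$, with $\MA(q)\le C\,dV$ there and $\MA(q)\ge\nu$ on $D$. Then there are uniformly bounded $q_j\in\PSH(D)$ with $\MA(q_j)\ge\nu_j$ that converge rapidly to $q$ on $D$.
\end{lemma}

\begin{proof}
Take a slightly larger concentric ball $D'=B_\rho(x)\Subset B_1$, and let $p=|z-x|^2-\rho^2$. On $D'$ put
\[
 \alpha_j=\mathbf1_D\nu_j+\MA(q)-\mathbf1_D\nu\ge0.
\]
Since $\nu\le dV$ does not charge $\partial D$, we have $\alpha_j\rightharpoonup\MA(q)$.

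For suitable fixed $C_1,C_2$, the function $\zeta_j=\max\{\psi_{r_j}-C_1,\,C_2p\}$ equals $\psi_{r_j}-C_1$ on $D$ and $C_2p$ near $\partial D'$. Thus $\MA(q+\zeta_j)\ge\alpha_j$. By (P5), there is a bounded psh $q_j$ on $D'$ with $\MA(q_j)=\alpha_j$ and the boundary values of $q$. We also have $\MA(q_j+p)\ge\alpha_j+dV\ge\MA(q)$. Comparison gives
\[
 q+C_2p\le q+\zeta_j\le q_j\le q-p.
\]
So for fixed $\delta>0$, the sets $\{|q_j-q|>\delta\}$ stay in a compact subset of $D'$. Apply Proposition~\ref{prop:homog} to the pairs $(q_j,q-\delta)$ and $(q,q_j-\delta)$, and use $\Capa\le\Capa_{D'}$.
\end{proof}

\section{Rigidity and proof of the main theorem}\label{sec:rigidity}

We first study normalized differences of rescaled solutions. Let $Q$ satisfy~\eqref{eq:Q}, and put $A=\Hess Q$ and $L_Af=\tr(A^{-1}\Hess f)$. The Hermitian form of $A$ is $A[z]=(Q(z)+Q(iz))/2$, so $mI\le A\le MI$.

In the next two lemmas, $U_j,V_j$ are locally bounded psh functions on $\C^n$ with $\MA(U_j)=\MA(V_j)=\mu_j$. We assume that the $U_j$ are uniformly bounded on $B_1$ and converge rapidly to $Q$ there. We also assume that, for some numbers $t_j>0$, the functions $g_j=(V_j-U_j)/t_j$ satisfy
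\begin{equation}\label{eq:gj}
 \sup_{B_1}|g_j|\le Cr_j^2,\qquad B_1\cap\{|g_j|>1\}\text{ is negligible}.
\end{equation}
For $x\in B_1$, define
\[
 \overline g(x)=\inf\{t: W\cap\{g_j>t\}\text{ is negligible for some neighborhood }W\subset B_1\text{ of }x\}.
\]
Let $-\underline g$ be the function obtained in the same way from $-g_j$. Then $\overline g$ is upper semicontinuous and $\underline g$ is lower semicontinuous. A fixed ball is not negligible, so $-1\le\underline g\le\overline g\le1$. If $P$ is continuous and $P>\overline g$ on a compact set $S\subset B_1$, a finite covering shows that
\begin{equation}\label{eq:cover}
 S\cap\{g_j>P\}\text{ is negligible}.
\end{equation}

The idea of comparing $V+sq$ with $(1+s)U$ through Dinew's inequality comes from~\cite[Lemma~6.2]{HT}. We add to $q$ a large multiple of the extremal function of the exceptional set.

\begin{lemma}\label{lem:compare}
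Let $\tau\in[-\infty,\infty)$, and let $\mathbf1_{\{g_j>\tau\}}\mu_j\le\nu_j\le\mu_j$ with $\nu_j\rightharpoonup\nu$ on $B_1$. Let $D$ and $q$ be as in Lemma~\ref{lem:barrier}, and let $P=(Q-q)/\sigma$ with $\sigma>0$. If $P>\tau$ on $\overline D$ and $P>\overline g$ on $\partial D$, then $\overline g\le P$ in $D$.
\end{lemma}

\begin{proof}
For small $\delta>0$, we have $P-3\delta>\tau$ on $\overline D$, and $P-3\delta>\overline g$ on a closed collar $\Sigma$ of $\partial D$ in $\overline D$. Take $q_j$ from Lemma~\ref{lem:barrier}, and let
\[
 E_j=\bigl(D\cap\{|U_j-Q|+|q_j-q|>2\sigma\delta\}\bigr)\cup\bigl(\Sigma\cap\{g_j>P-3\delta\}\bigr).
\]
This sequence is negligible, by the rapid convergence of $U_j,q_j$ and~\eqref{eq:cover}. Let $h_j\in\PSH(B_2)$ be given by (P3) for $E_j$ and $\kappa_j=\Capa(E_j)+\exp(-r_j^{1/n})$. Put
\[
 \tilde q_j=q_j+r_j^3h_j,\qquad P_j=(U_j-\tilde q_j)/\sigma,\qquad Z_j=D\cap\{g_j>P_j\}.
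\]
On $D\cap E_j$ we have $P_j\ge(r_j^3-C)/\sigma$, which exceeds $g_j$ for large $j$ by~\eqref{eq:gj}. On $D\setminus E_j$ we have $P_j\ge P-2\delta$. Hence, for large $j$, the set $Z_j$ misses $\Sigma$ and lies in $\{g_j>\tau\}$.

With $s=t_j/\sigma$, we can write
\[
 Z_j=\{(1+s)U_j<V_j+s\tilde q_j\}\Subset D.
\]
Both $\MA(V_j)$ and $\MA(\tilde q_j)$ dominate $\nu_j$ on $D$, and $\nu_j=\mu_j$ on $Z_j$. By (P4),
\[
 \MA(V_j+s\tilde q_j)\ge(1+s)^n\mu_j=\MA\bigl((1+s)U_j\bigr)\quad\text{on }Z_j.
\]
So $Z_j$ is empty by (P1), that is, $g_j\le P_j$ in $D$. It follows that
\[
 D\cap\{g_j>P+3\delta\}\subset E_j\cup\{h_j<-\sigma\delta r_j^{-3}\}.
\]
By~\eqref{eq:extremal}, the last set has capacity at most $Cr_j^{3n}\kappa_j$. The left side is therefore negligible, and $\overline g\le P+3\delta$ in $D$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:limit}
\begin{enumerate}[label=\textup{(\alph*)},nosep]
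\item The function $\overline g$ is $L_A$-subharmonic in $B_1$.
\item Let $\tau\in\R$, and let $\nu_j$ be as in Lemma~\ref{lem:compare}, with $\nu=\theta\,dV$. If $x$ is a Lebesgue point of $\theta$ and $\theta(x)\le1/2$, then $\overline g(x)\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose a smooth $P$ touches $\overline g$ strictly from above at $x$, with $L_AP(x)<0$. Take a small ball $D$ about $x$ with $L_AP<0$ on $\overline D$. After subtracting a small constant from $P$, we have $P>\overline g$ on $\partial D$ and $P(x)<\overline g(x)$. For small $\sigma>0$, the function $q=Q-\sigma P$ is strictly psh near $\overline D$, and
\[
 \det\Hess q=1-\sigma L_AP+O(\sigma^2)\ge1.
\]
This contradicts Lemma~\ref{lem:compare} with $\tau=-\infty$ and $\nu_j=\mu_j$. Thus $L_A\overline g\ge0$ in the viscosity sense, which is equivalent to subharmonicity.

(b) Suppose $\overline g(x)>\tau$. Let $b=1-2^{-1/n}$ and $Q_1=Q-bA[z-x]$, so that $Q_1$ is psh and $\MA(Q_1)=\frac12dV$. For small $\rho$, solve
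\[
 \MA(q)=\max\{\theta,\tfrac12\}\,dV\ \text{ in }B_{2\rho}(x),\qquad q=Q_1\ \text{ on }\partial B_{2\rho}(x).
\]
After rescaling to $B_2$, the density tends to $1/2$ in $L^2$ as $\rho\to0$. By (P6), $\|q-Q_1\|_\infty=o(\rho^2)$.

Fix $0<\eps<\min\{\overline g(x)-\tau,\,bm\}$. On the closure of $D=B_\rho(x)$, consider
\[
 P=\frac{Q-q}{\rho^2}+\overline g(x)-\eps=\frac{bA[z-x]}{\rho^2}+\overline g(x)-\eps+o(1).
\]
For small $\rho$ we have $P>\tau$ on $\overline D$. By upper semicontinuity we also have $P>\overline g$ on $\partial D$. Absorbing the additive constant into $q$, we may apply Lemma~\ref{lem:compare} with $\sigma=\rho^2$. It gives $\overline g(x)\le\overline g(x)-\eps+o(1)$, which is false for small $\rho$.
\end{proof}

Now let $v$ be a second entire psh solution of $\MA(v)=\mu$ with a bound of the form~\eqref{eq:lower}. Put $g=v-u$, and assume that
\begin{equation}\label{eq:mean}
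 \frac1{|B_r|}\int_{B_r}|g|\,dV\le Cr\qquad(r\ge1).
\end{equation}
Proposition~\ref{prop:upper}, applied to $u$ and to $v$, gives $|g|\le C(1+|z|^2)$.

\begin{proposition}\label{prop:compact}
Let $r_j\to\infty$, let $\ell_j$ be affine, and let $s_j>0$. Suppose that $g_j(z)=(g-\ell_j)(r_jz)/s_j$ satisfies~\eqref{eq:gj}. Then a subsequence converges rapidly on $B_{1/2}$ to a function $H$ such that $|H|\le1$ and $L_AH=0$ in $B_1$, for some Hermitian matrix $A$ with $mI\le A\le MI$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:blowdown}, we may assume that $u_{r_j}$ and $v_{r_j}$ converge rapidly on $B_1$ to quadratic forms. By~\eqref{eq:mean}, these are the same form $Q$. Put $t_j=s_j/r_j^2$ and $\tilde\ell_j=r_j^{-2}\ell_j(r_j\,\cdot)$. Then
\[
 g_j=\frac{(v_{r_j}-\tilde\ell_j)-u_{r_j}}{t_j},\qquad
 -g_j=\frac{(u_{r_j}+\tilde\ell_j)-v_{r_j}}{t_j},
\]
so Lemma~\ref{lem:limit} applies to both sequences.

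Pass to a further subsequence such that, for every rational $\tau$,
\[
 \mathbf1_{\{g_j>\tau\}}\mu_j\rightharpoonup\theta_\tau\,dV\quad\text{on }B_1,\qquad0\le\theta_\tau\le1.
\]
Form $\overline g$ and $\underline g$ along this subsequence, and let $x$ be a Lebesgue point of every $\theta_\tau$. If $\theta_\tau(x)\le1/2$, then $\overline g(x)\le\tau$ by Lemma~\ref{lem:limit}(b). Otherwise, apply that statement to $-g_j$, the level $-\tau$, and the measures $\mathbf1_{\{g_j\le\tau\}}\mu_j$. It gives $\underline g(x)\ge\tau$. No rational number lies strictly between $\underline g(x)$ and $\overline g(x)$, so $\underline g=\overline g$ almost everywhere.

By Lemma~\ref{lem:limit}(a), $\overline g-\underline g\ge0$ is $L_A$-subharmonic. The submean inequality shows that it vanishes everywhere. Hence $H=\overline g=\underline g$ is $L_A$-harmonic. Rapid convergence follows from~\eqref{eq:cover}, applied to $g_j$ and $-g_j$.
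\end{proof}

\begin{proposition}\label{prop:affine}
Under~\eqref{eq:mean}, the function $g=v-u$ is affine.
\end{proposition}

\begin{proof}
For $r\ge1$, measure the size of a function $f$ on $B_r$ by
\[
 N_r(f)=\inf\bigl\{t>0:\Capa\{z\in B_1:|f(rz)|>t\}\le\exp(-r^{1/n})\bigr\}.
\]
For fixed $0<\vartheta<1$ and $E\subset B_\vartheta$, dilation and (P3) give $\Capa(E/\vartheta)=\Capa_{B_{2\vartheta}}(E)\le C_\vartheta\Capa(E)$. Since $\vartheta^{1/n}<1$, we deduce the implication
\begin{equation}\label{eq:descend}
 B_\vartheta\cap\{|f_j(r_j\,\cdot)|>\lambda_j\}\text{ negligible}
 \quad\Longrightarrow\quad N_{\vartheta r_j}(f_j)\le\lambda_j\text{ for large }j.
\end{equation}

\emph{Step 1: $N_r(g)\le Cr$.} We claim that there is $C_1$ with
\begin{equation}\label{eq:step1}
 N_{r/2}(g)\le\tfrac18N_r(g)+C_1r\qquad(r\ge2).
\end{equation}
If not, choose $r_j$ violating~\eqref{eq:step1} with $C_1=j$. Then $r_j\to\infty$, because $N_r(g)\le Cr^2$. With $s_j=N_{r_j}(g)+jr_j$, the functions $g_j=g(r_j\,\cdot)/s_j$ satisfy~\eqref{eq:gj}. By~\eqref{eq:mean}, they tend to zero in $L^1(B_1)$. Rapid convergence implies convergence in measure, so the limit in Proposition~\ref{prop:compact} vanishes on $B_{1/2}$. By~\eqref{eq:descend}, $N_{r_j/2}(g)\le s_j/8$ along a subsequence. This contradicts the choice of $r_j$.

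Iterating~\eqref{eq:step1} gives $N_r(g)\le8^{-k}N_{2^kr}(g)+Cr$ for all $k$. The first term tends to zero as $k\to\infty$.

\emph{Step 2: decay of the excess.} Put $e(r)=\inf_\ell N_r(g-\ell)\le Cr$, where $\ell$ ranges over affine functions. By (P3), whenever $t>N_r(f)$,
\begin{equation}\label{eq:measure}
 |B_r\cap\{|f|>t\}|\le Cr^{2n}\exp(-2r^{1/n}).
\end{equation}
If $\liminf_{r\to\infty}e(r)=0$, then by~\eqref{eq:measure} $g$ is a limit of affine functions, locally in measure. So $v=u+\ell$ almost everywhere for some affine $\ell$. As both sides are psh, they agree everywhere, and we are done.

It remains to exclude the case that $e(r)\ge c>0$ for large $r$. By interior estimates, there is $C_2=C_2(n,m,M)$ such that each limit $H$ in Proposition~\ref{prop:compact} differs from its affine Taylor polynomial at $0$ by at most $C_2|z|^2$ on $B_{1/2}$. Fix $\vartheta\le1/2$ with $8C_2\vartheta\le1$. We claim that
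\begin{equation}\label{eq:step2}
 e(\vartheta r)\le\tfrac\vartheta2\,e(r)\qquad\text{for all large }r.
\end{equation}
Suppose this fails along $r_j\to\infty$. Put $s_j=2e(r_j)$, and choose $\ell_j$ with $N_{r_j}(g-\ell_j)<s_j$. By~\eqref{eq:measure}, $|\ell_j|\le Cr_j^2$ on at least half of $B_{r_j}$, and hence on all of it with a larger $C$. Since $s_j\ge2c$, the functions $(g-\ell_j)(r_j\,\cdot)/s_j$ satisfy~\eqref{eq:gj}. Apply Proposition~\ref{prop:compact}, subtract the affine Taylor polynomial of $H$, and use~\eqref{eq:descend}. Along a subsequence,
\[
 e(\vartheta r_j)\le2C_2\vartheta^2s_j\le\tfrac\vartheta2\,e(r_j).
\]
This contradiction proves~\eqref{eq:step2}.

For a fixed large $r$, we now get $e(r)\le(\vartheta/2)^ke(\vartheta^{-k}r)\le C2^{-k}r$ for all $k$. So $e(r)=0$, contrary to $e(r)\ge c$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
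For $\gamma\in\Gamma$, the translate $v=u(\cdot+\gamma)$ solves $\MA(v)=\mu$ and has a quadratic lower bound. Since $u$ is subharmonic and $|u|\le Cr^2$ on $B_{4r}$, we have $\int_{B_{2r}}|\nabla u|\le Cr^{2n+1}$ for $r\ge1$. This implies~\eqref{eq:mean}. By Proposition~\ref{prop:affine},
\[
 \ell_\gamma=u(\cdot+\gamma)-u
\]
is affine for every $\gamma\in\Gamma$.

The real distributional Hessian of $u$ is therefore periodic. Its average over a cell is constant, so
\[
 P(z)=\frac1{|\mathcal F|}\int_{\mathcal F}u(z+y)\,dV(y)
\]
is a quadratic polynomial. As $\mathcal F$ is centered at the origin, $P(\cdot+\gamma)-P=\ell_\gamma$. Thus $u-P$ is periodic, and it is bounded because $u$ is locally bounded. Moving its mean into the polynomial gives~\eqref{eq:decomp}.

Now $u_r\to Q$ locally uniformly, so Proposition~\ref{prop:blowdown} yields $Q\ge m|z|^2$ and $\det\Hess Q=1$. Undoing the normalization gives $\det\Hess Q=\bar\mu$. Finally, the periodic parts of two decompositions differ by a periodic polynomial with zero mean, and so they coincide.
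\end{proof}

\end{document}
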